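# Nugget estimation and exact calibration for Gaussian processes under smoothness misspecification

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gaussian kernel with a nugget, fitted by maximum likelihood, is a default model in Gaussian process regression. It is misspecified for every process of finite smoothness. We prove that its uncertainty quantification is nevertheless asymptotically exact. Let noise-free data come from a Gaussian process with a Sobolev covariance of any order, in any dimension, and let the likelihood be maximised without constraints. Then the ratio of the mean-square error presumed by the fitted model to the squared error that it actually commits, both integrated over the domain, tends to one almost surely. If the truth is a Matérn process, credible intervals attain their nominal coverage on every subregion, the nugget and correlation length have explicit asymptotics, and the fit has $(d+2)n/(2\log n)$ degrees of freedom to first order, whatever the true parameters. The price is a logarithmic factor in the prediction error.

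**MSC:** Primary 60G15; secondary 62G20, 62M30, 46E22.

**Keywords:** Gaussian processes, Gaussian kernel, nugget, parameter estimation, misspecification.

## 1. Introduction

Gaussian processes are used in spatial statistics, computer experiments and machine learning because they supply an error estimate together with each prediction [15, 17]. Both are computed from a covariance function that is almost always wrong. It is therefore important to know when the error estimate survives misspecification.

The classical answer is due to Stein [16, 17]. If the presumed and true Gaussian measures are equivalent, the ratio of the presumed and true mean-square errors tends to one as the observations fill a fixed domain. Putter and Young [13] studied what remains of this when the covariance is estimated. Equivalence fails as soon as the smoothness is wrong. For this case Karvonen and Bachoc [6] introduced *rate-unbiasedness*, which only asks that the ratio stay between two positive constants. They proved that scale estimation achieves it in expectation when a finitely smooth model oversmooths and the locations are quasi-uniform; see [7, 10] for related results. Since the constants are unknown, rate-unbiasedness does not tell us what a 95% interval covers.

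These results also exclude the model that is perhaps most often fitted, the Gaussian kernel with a nugget:

$$
\sigma^2\Phi_\lambda(x-x')+\tau^2\,1\{x=x'\},\qquad \Phi_\lambda(x)=\exp\Big(-\frac{|x|^2}{2\lambda^2}\Big). \tag{1.1}
$$

The Gaussian kernel has analytic sample paths, and Stein [17] advises against it. Hadji and Szabó [5] proved that, in the white noise model, empirical Bayes credible balls from a closely related prior have vanishing coverage at self-similar signals. On the other hand, Gramacy and Lee [4] found experimentally that estimating a nugget improves coverage even when the data contain no noise; see also [1, 11].

In this article we prove that, for noise-free data, (1.1) attains a limiting ratio of one although its smoothness is infinitely misspecified. The data come from a Gaussian process $X_0$ on $D=[0,1]^d$ with a possibly non-stationary Sobolev covariance of order $\nu>0$. The locations may form a grid or be drawn independently from a distribution $P$. Let $\hat\theta_n$ be any global maximiser of the likelihood in $(\sigma,\lambda,\tau)$. Theorem 3.3 states that

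$$
\frac{\int_D \mathrm{MSE}_n(x\mid\hat\theta_n)\,dP(x)}{\int_D [X_0(x)-\mu_n(x\mid\hat\theta_n)]^2\,dP(x)}\to1\quad\text{almost surely}, \tag{1.2}
$$

where $\mu_n$ is the prediction and $\mathrm{MSE}_n$ the predictive variance. Both integrals are of order $(\log n/n)^{2\nu/d}$. For Matérn and similar stationary truths, Theorem 3.4 gives the constants and proves that credible intervals have their nominal coverage on every subregion.

The reason for (1.2) is that the likelihood declines to interpolate. It selects a positive nugget and a fit with about $n/\log n$ degrees of freedom, so the residuals estimate the prediction error. Most of our work goes into excluding all other regimes, in which the covariance matrix can be arbitrarily ill-conditioned, and into controlling the predictor near the boundary and in the gaps of the design.

Earlier work on likelihood estimation for the Gaussian kernel concerns different settings. Qaqish, Banerjee and Li [14] establish the asymptotic distribution of $\hat\theta_n$ when (1.1) is correct, the data are noisy and the parameter set is compact. Xu and Stein [23] and Pramanick and Karvonen [12] study univariate interpolation of very smooth functions without a nugget. Van der Vaart and van Zanten [20] prove adaptation up to logarithms for noisy data and a prior on $\lambda$, and Bachoc [2] treats misspecification on increasing domains. We know of no earlier proof of (1.2) or of the limits in Theorem 3.4.

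### 1.1 Notation and conventions

We write $a_n\lesssim b_n$ if $a_n\le Cb_n$ for large $n$, $a_n\asymp b_n$ if also $b_n\lesssim a_n$, and $a_n\sim b_n$ if $a_n/b_n\to1$. The Fourier transform is $\hat g(\omega)=\int g(x)e^{-\mathrm i\omega\cdot x}dx$. A function has *bandwidth* $R$ if $\hat g$ is supported in $\{|\omega|\le R\}$. Eigenvalues are listed in decreasing order, $\preceq$ is the positive-semidefinite order, and $|B|$ is Lebesgue measure. We set

$$
r=r_n=(\log n/n)^{1/d}\qquad\text{and}\qquad b=2\nu/d .
$$

## 2. Setting and preliminaries

### 2.1 Gaussian process modelling

We observe $\mathsf y=(X_0(x_1),\dots,X_0(x_n))$ at distinct locations in $D$, which may change with $n$. Model (1.1) presumes that $\mathsf y\sim\mathrm N(0,\Sigma_\theta)$, where

$$
\Sigma_\theta=\sigma^2\mathsf K_\lambda+\tau^2\mathsf I,\qquad \mathsf K_\lambda=(\Phi_\lambda(x_i-x_j))_{i,j=1}^n,
$$

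and $\theta=(\sigma,\lambda,\tau)\in\Theta=(0,\infty)^2\times[0,\infty)$. With $\mathsf k(x)=(\Phi_\lambda(x-x_i))_{i=1}^n$, the smooth component of the model has conditional mean and variance

$$
\mu_n(x\mid\theta)=\sigma^2\mathsf k(x)^\top\Sigma_\theta^{-1}\mathsf y,\qquad V_n(x\mid\theta)=\sigma^2-\sigma^4\mathsf k(x)^\top\Sigma_\theta^{-1}\mathsf k(x).
$$

The mean-square error that the model presumes for a new observation at $x$ is

$$
\mathrm{MSE}_n(x\mid\theta)=\tau^2+V_n(x\mid\theta).
$$

The degrees of freedom of the fit are $\mathrm{df}_n(\theta)=\operatorname{tr}(\sigma^2\mathsf K_\lambda\Sigma_\theta^{-1})$. They equal $n$ when $\tau=0$.

### 2.2 Parameter estimation and exact calibration

A maximum likelihood estimator $\hat\theta_n=(\hat\sigma_n,\hat\lambda_n,\hat\tau_n)$ is any minimiser over $\Theta$ of

$$
\ell_n(\theta)=\frac1n\,\mathsf y^\top\Sigma_\theta^{-1}\mathsf y+\frac1n\log\det\Sigma_\theta .
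$$

**Definition 2.1 (Exact calibration).** The fitted model is *exactly calibrated* with respect to a probability measure $P$ on $D$ if (1.2) holds.

This is a pathwise version of rate-unbiasedness in $L^1(P)$ in which both constants equal one.

### 2.3 Sobolev kernels

Following [6], we call a strictly positive-definite kernel $K_0$ on $D$ a *Sobolev kernel* of order $\nu>0$, written $K_0\in\mathrm{Sob}(\nu)$, if its reproducing kernel Hilbert space (RKHS) is $H^{\nu+d/2}(D)$ with an equivalent norm. We always use the continuous version of $X_0\sim\mathrm{GP}(m_0,K_0)$.

Our sharpest results concern stationary kernels $K_0(x,x')=\int e^{\mathrm i\omega\cdot(x-x')}f_0(\omega)\,d\omega$ such that, for some $c,C,c_0>0$,

$$
c\le(1+|\omega|)^{2\nu+d}f_0(\omega)\le C,\qquad \lim_{\Omega\to\infty}\Omega^{2\nu}\int_{|\omega|>\Omega}f_0(\omega)\,d\omega=c_0 . \tag{2.1}
$$

These are Sobolev kernels of order $\nu$ and need not be isotropic. The Matérn kernel with parameters $(\sigma_0,\lambda_0,\nu)$, parametrised as in [6], satisfies (2.1) with

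$$
c_0=\sigma_0^2\Big(\frac{2\nu}{\lambda_0^2}\Big)^{\nu}\frac{\Gamma(\nu+d/2)}{\Gamma(\nu+1)\Gamma(d/2)} .
$$

## 3. Asymptotic analysis

Let $P$ be a probability measure on $D$ with a continuous positive density, and let $P_n$ be the empirical measure of the locations. For $\eta\in\{1,\frac12,\frac13,\dots\}$, divide $D$ into $\lceil1/(\eta r_n)\rceil^d$ congruent cubes, called *$\eta$-cells*.

**Definition 3.1 (Regular design).** A design is *$P$-regular* if for every $\eta$ and every $\varepsilon>0$ there are $\delta,C>0$ such that the following hold for large $n$.

- (a) Every $\eta$-cell contains at most $C\log n$ locations, and all but a fraction $n^{-\delta}$ of the $\eta$-cells $Q$ satisfy $|P_n(Q)-P(Q)|\le\varepsilon P(Q)$.
- (b) In every cube that is a union of at least $C$ of the $\eta$-cells, at least half of the cells contain a location.
- (c) All locations are at least $n^{-C}$ apart, and some $(1-\varepsilon)n$ or more of them are at least $\delta n^{-1/d}$ apart.

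**Proposition 3.2.** *Equispaced tensor grids are regular for the uniform distribution. Independent samples from $P$ are almost surely $P$-regular.*

Random locations are taken to be independent of $X_0$. All proofs longer than a few lines are in Section 6.

### 3.1 Sobolev truths

The following is the main result.

**Theorem 3.3.** *Let $X_0\sim\mathrm{GP}(m_0,K_0)$, where $K_0\in\mathrm{Sob}(\nu)$ and $m_0$ is the restriction to $D$ of a function in the Hölder–Zygmund space $B^\nu_{\infty,\infty}(\mathbb R^d)$. Suppose that the design is $P$-regular. Almost surely, $\hat\theta_n$ exists for all large $n$, and every choice of $\hat\theta_n$ has the following properties.*

*(a) The estimates satisfy*

$$
\hat\tau_n^2\asymp\Big(\frac{\log n}{n}\Big)^{2\nu/d},\qquad \hat\lambda_n\asymp\frac{(\log n)^{1/2+1/d}}{n^{1/d}},\qquad \mathrm{df}_n(\hat\theta_n)\asymp\frac n{\log n}.
$$

*(b) The model is exactly calibrated:*

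$$
\int_D\mathrm{MSE}_n(x\mid\hat\theta_n)\,dP(x)\sim\hat\tau_n^2\sim\int_D[X_0(x)-\mu_n(x\mid\hat\theta_n)]^2\,dP(x).
$$

*Moreover, $\sup_{x\in D}|X_0(x)-\mu_n(x\mid\hat\theta_n)|\le n^{-\nu/d+o(1)}$.*

*(c) The variance of the smooth component satisfies*

$$
\int_DV_n(x\mid\hat\theta_n)\,dP(x)\sim\hat\tau_n^2\,\mathrm{df}_n(\hat\theta_n)/n .
$$

Kriging with the true kernel on quasi-uniform points has mean-square error of order $n^{-2\nu/d}$ [6, Thm. 2.1]. Model (1.1) thus loses a factor $(\log n)^{2\nu/d}$, without knowing $\nu$.

Part (c) shows that the nugget must be included in the reported variance, even though the data are exact. On its own, $V_n$ is too small by a factor of order $\log n$. This is a noise-free counterpart of the overconfidence found in [5].

Because $m_0$ is allowed, the theorem applies to every deterministic function of Hölder–Zygmund smoothness $\nu$ once an arbitrarily small multiple of a Matérn process of order $\nu$ has been added to it.

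### 3.2 Stationary truths

Let $A_d$ be the volume of the unit ball of $\mathbb R^d$ divided by $(2\pi)^d$, and define

$$
\Omega_n=\Big(\frac{(d+2)\,n}{2A_d\log n}\Big)^{1/d}.
$$

**Theorem 3.4.** *Let $X_0\sim\mathrm{GP}(0,K_0)$, where $K_0$ satisfies (2.1), and suppose that the design is $P$-regular. Almost surely,*

$$
\mathrm{df}_n(\hat\theta_n)\sim\frac{(d+2)\,n}{2\log n},\qquad \hat\tau_n^2\sim c_0\,\Omega_n^{-2\nu},\qquad \hat\lambda_n^2\sim\frac{4\nu\log n}{d\,\Omega_n^2}. \tag{3.1}
$$

*Furthermore, almost surely, for every Borel set $B\subseteq D$ with $|B|>0$ the limit (1.2) holds with $P$ replaced by Lebesgue measure on $B$, and for every $z>0$,*

$$
\frac1{|B|}\Big|\Big\{x\in B:|X_0(x)-\mu_n(x\mid\hat\theta_n)|\le z\sqrt{\mathrm{MSE}_n(x\mid\hat\theta_n)}\Big\}\Big|\to\mathbb P(|Z|\le z), \tag{3.2}
$$

*where $Z$ is standard normal.*

Thus the usual 95% intervals eventually cover the realised path on 95% of each subregion, to any prescribed accuracy. None of the limits depends on $P$, and the first limit in (3.1) does not depend on $K_0$ either. The proof shows that the fitted predictor acts asymptotically as an ideal low-pass filter with cut-off $\Omega_n$. The nugget estimates the variance that lies above the cut-off.

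## 4. Smoothness estimation

Although (1.1) has no smoothness parameter, a single fit recovers the true smoothness.

**Corollary 4.1.** *In the setting of Theorem 3.3, $-d\log\hat\tau_n^2/(2\log n)\to\nu$ almost surely. In the setting of Theorem 3.4, also $d\,\hat\lambda_n^2\Omega_n^2/(4\log n)\to\nu$ almost surely.*

*Proof.* Rearrange Theorem 3.3(a) and (3.1). ∎

## 5. Conclusion

For noise-free data from a finitely smooth Gaussian process, maximum likelihood makes the Gaussian kernel with a nugget exactly calibrated, at a logarithmic cost in accuracy. Exact calibration therefore requires neither equivalence of measures nor a model of the right smoothness.

Our results have limits. They concern a single correlation length and exact observations. Coverage is averaged over a subregion rather than evaluated at a prescribed point. We give no rates for the limits, and we expect convergence in (3.1) to be only logarithmically fast.

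## 6. Proofs

*Proof of Proposition 3.2.* For a grid, each $\eta$-cell $Q$ contains $(1+o(1))n|Q|$ points, and all three conditions are immediate.

For independent points, $nP(Q)\asymp\log n$. By Chernoff's bound, a given cell contains more than $C\log n$ points with probability at most $n^{-3}$ if $C$ is large. It violates the last inequality in (a) with probability at most $2n^{-c}$. Moving one point changes the number of violating cells by at most two. By McDiarmid's inequality, this number exceeds its mean by $n^{2/3}$ with summable probability. This gives (a).

Among $l$ given cells, more than half are empty with probability at most $2^le^{-cl\log n}$. There are at most $n^2$ cubes to consider, which gives (b).

Two of the points are closer than $n^{-4/d}$ with probability $O(n^{-2})$. The number of points with a neighbour closer than $\delta n^{-1/d}$ has mean $O(\delta^dn)$. Moving one point changes it by a bounded amount, since a ball contains only boundedly many points whose mutual distances are at least its radius. McDiarmid's inequality gives (c). In each case we conclude by the Borel–Cantelli lemma. ∎

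From now on the design is deterministic and regular, and $n$ is large. Constants may depend on the design and on the sample path, but not on $n$ or $\theta$. We write $\|\cdot\|_n$ and $\|\cdot\|_P$ for the norms of $L^2(P_n)$ and $L^2(P)$.

### 6.1 Polynomials and the Gaussian kernel

Let $H_\lambda$ be the RKHS of $\Phi_\lambda$ on $\mathbb R^d$. For $u\in H_\lambda$ and a polynomial $T=\sum_\beta T_\beta x^\beta$ we have [18, 21]

$$
\|u\|_{H_\lambda}^2=\frac1{(2\pi)^d}\int\frac{|\hat u|^2}{\hat\Phi_\lambda},\qquad \|\Phi_\lambda T\|_{H_\lambda}^2=\sum_\beta T_\beta^2\,\beta!\,\lambda^{2|\beta|}, \tag{6.1}
$$

where $\hat\Phi_\lambda(\omega)=(2\pi)^{d/2}\lambda^de^{-\lambda^2|\omega|^2/2}$. The form of $\hat\Phi_\lambda$ shows that $\lambda^{-d}\mathsf K_\lambda$ decreases in the order $\preceq$ as $\lambda$ increases.

By the Cauchy–Schwarz inequality, directional derivatives of $u$ of order $k$ are bounded by $(2k)^{k/2}\lambda^{-k}\|u\|_{H_\lambda}$. Hence the Taylor polynomial $T$ of $u$ at $z$ of degree $k-1$ satisfies

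$$
|u(x)-T(x)|\le\Big(\frac{4|x-z|}{\lambda\sqrt k}\Big)^k\|u\|_{H_\lambda}. \tag{6.2}
$$

We also use the min–max principle. The $J$th eigenvalue of the Gram matrix of a kernel is the maximum, over $J$-dimensional subspaces $U$ of its RKHS, of $\min_{0\ne u\in U}\sum_iu(x_i)^2/\|u\|^2$.

The next lemma is a form of Yomdin's discrete Remez inequality [24].

**Lemma 6.1.** *For $\gamma\in(0,1]$ there is $C=C(d,\gamma)$ with the following property. Divide a cube $Q$ into $q^d$ congruent subcubes, and let $Y\subseteq Q$ meet at least $\gamma q^d$ of them. If $1\le k\le q/C$, then $\sup_Q|T|\le C^k\sup_Y|T|$ for all polynomials $T$ of degree at most $k$.*

*Proof.* Assume $|Q|=1$ and let $t>\sup_Y|T|$. A subcube that meets $Y$ either lies in $\{|T|\le t\}$ or meets the variety $\{T^2=t^2\}$. By Wongkew's theorem [22], the $h$-neighbourhood of the part of this variety in $Q$ has volume at most $C_d\sum_{j=1}^d(kh)^j$. For $h=\sqrt d/q$ and large $C$ this is at most $\gamma/2$. So $E=Q\cap\{|T|\le t\}$ has volume at least $\gamma/2$. The Brudnyi–Ganzburg inequality [3] gives $\sup_Q|T|\le(4d/|E|)^kt$. ∎

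### 6.2 Bounds on eigenvalues

Let $\kappa_j=\kappa_j(\lambda)$ be the eigenvalues of $\mathsf K_\lambda$, let $s_j=\sigma^2\kappa_j+\tau^2$ be those of $\Sigma_\theta$, and let $\kappa_{0,j}$ be those of the true covariance matrix of $\mathsf y$.

By Definition 3.1(c), at least $n/2$ locations have mutual distances $\gtrsim n^{-1/d}$. If $D$ is divided into $q^d\le n$ congruent cubes, each contains $\lesssim n/q^d$ of these. Hence, for some $\gamma>0$,

$$
\text{at least }\gamma q^d\text{ of the cubes contain at least }n/(4q^d)\text{ locations.} \tag{6.3}
$$

Sort the cubes into $3^d$ classes by their positions modulo three. We see that, for a small $c_*>0$ and every $J\le c_*n$, we can take $q\asymp J^{1/d}$ and find $J$ cubes as in (6.3) whose threefold dilates do not overlap.

**Lemma 6.2.** *We have $\kappa_{0,J}\gtrsim nJ^{-1-b}$ for $J\le c_*n$. For each $\varepsilon>0$ we have $\kappa_{0,J}\ge c_\varepsilon n^{-b}$ for $J\le(1-\varepsilon)n$. Finally, $\kappa_{0,n}\ge n^{-C}$.*

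*Proof.* Let $\zeta\in C_c^\infty((-\frac32,\frac32)^d)$ equal one on $[-\frac12,\frac12]^d$. Let $u=\sum_{j\le J}u_j\,\zeta((\cdot-z_j)/h)$, where $h\le1$ and the terms have disjoint supports. Then $\|u\|_{H^k}^2\lesssim h^{d-2k}\sum_ju_j^2$ for integers $k\ge0$. Log-convexity of Sobolev norms gives $\|u\|_{H^{\nu+d/2}}^2\lesssim h^{-2\nu}\sum_ju_j^2$.

For the first claim, let $z_j$ be the centres of the $J$ cubes above and $h=1/q$. Then $\sum_iu(x_i)^2\gtrsim(n/J)\sum_ju_j^2$. For the others, let $z_j$ be the separated locations from Definition 3.1(c) and $h$ a small multiple of their separation. Then $\sum_iu(x_i)^2\ge\sum_ju_j^2$. Apply the min–max principle. ∎

**Lemma 6.3.** *Let $m=J^{1/d}$ and $\phi_J=m\log(1+\lambda^2m)$. If $c_*$ is small enough, there are $c_1,C_1>0$ such that, for all $\lambda>0$,*

$$
e^{-C_1\phi_J}\lesssim\kappa_J\lesssim ne^{-c_1\phi_J}\qquad\text{for }\sqrt n\le J\le c_*n, \tag{6.4}
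$$

$$
\kappa_1\lesssim(1+\lambda/r)^d\log n,\qquad \max_{j\le n}|\log(\lambda^{-d}\kappa_j)|\lesssim n(\log n+|\log\lambda|). \tag{6.5}
$$

*Proof.* *Upper bound in (6.4).* For an integer $1\le k\le m/2$, divide $D$ into $\lfloor m/(2k)\rfloor^d$ congruent cubes. Piecewise polynomials of degree less than $k$ form a space of dimension less than $J$. So (6.2) and the min–max principle give

$$
\kappa_J\le n\,\big(C_2k/(\lambda^2m^2)\big)^k,\qquad C_2=256d .
$$

Take $k=\lfloor\min\{m/2,\ \lambda^2m^2/(eC_2)\}\rfloor$, and use $\kappa_J\le n$ if $k=0$. If the second term is the smaller, the bound is at most $ne^{-k}$, and we use $\phi_J\le\lambda^2m^2$. Otherwise $2\lambda^2m/C_2>e$ and the bound is at most $n(2\lambda^2m/C_2)^{-\lfloor m/2\rfloor}$. Both cases give the claim.

*Lower bound when $\lambda^2m\le1$.* The Gram matrix of $\Phi_\lambda$ on points at mutual distance at least $h$ has smallest eigenvalue at least $c\exp(-C\lambda^2/h^2)$. This is [21, Thm. 12.3] with $M=\max\{C_d/h,1/\lambda\}$. Apply it to one location from each of the $J$ cubes above, so that $h\gtrsim1/m$. Then use eigenvalue interlacing and $\phi_J\asymp\lambda^2m^2$.

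*Lower bound when $\lambda^2m>1$.* Polynomials $T$ of degree at most $k=\lceil dm\rceil$ form a space of dimension at least $J$. Chebyshev's coefficient bound, applied in each variable, gives $\sum_\beta|T_\beta|\le C^k\sup_D|T|$. For small $c_*$, Lemma 6.1 and (6.3) give $\sup_D|T|\le C^k\max_i|T(x_i)|$. Since $\Phi_\lambda\ge e^{-dm/2}$ on $D$, (6.1) shows that $u=\Phi_\lambda T$ satisfies

$$
\|u\|_{H_\lambda}^2\le(Ck\lambda^2)^ke^{dm}\sum_iu(x_i)^2\le e^{C\phi_J}\sum_iu(x_i)^2 .
$$

The min–max principle completes the proof of (6.4).

*Proof of (6.5).* The bound on $\kappa_1$ follows by bounding row sums with Definition 3.1(a). For $\lambda\ge1$, the functions

$$
u_i(x)=\frac{\Phi_\lambda(x)}{\Phi_\lambda(x_i)}\prod_{j\ne i}\frac{(x-x_j)\cdot(x_i-x_j)}{|x_i-x_j|^2}
$$

satisfy $u_i(x_j)=\delta_{ij}$. By (6.1) and Definition 3.1(c), $\|u_i\|_{H_\lambda}^2\le(n\lambda)^{Cn}$. Thus

$$
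1/\kappa_n\le\operatorname{tr}\mathsf K_\lambda^{-1}\le\sum_i\|u_i\|_{H_\lambda}^2\le n(n\lambda)^{Cn}.
$$

For $\lambda<1$, monotonicity gives $\lambda^{-d}\kappa_n(\lambda)\ge\kappa_n(1)$. Finally, $\kappa_j\le n$. ∎

The next lemma says that the eigenvalues fall steeply once they have begun to fall.

**Lemma 6.4.** *There is $\varepsilon_0\in(0,1)$ such that, for all $\lambda>0$ and $n/\log^2n\le J\le c_*n$, the index $J_1=\lceil\varepsilon_0J\rceil$ satisfies*

$$
C_1\phi_{J_1}\le\tfrac12c_1\phi_J\qquad\text{and}\qquad\kappa_{J_1}\ge\min\{n\kappa_J,\ n^{-b/2}\kappa_1\}.
$$

*Proof.* We have $\phi_{J_1}\le(2\varepsilon_0)^{1/d}\phi_J$. Choose $\varepsilon_0$ so that $C_1\phi_{J_1}\le\min\{\frac12,\frac b{24}\}c_1\phi_J$. If $c_1\phi_J\ge6\log n$, then (6.4) gives $\kappa_{J_1}/\kappa_J\gtrsim n^2$.

Otherwise (6.4) gives $\kappa_{J_1}\gtrsim n^{-b/4}$. In this case $\phi_J\lesssim\log n$ forces $\lambda^2m^2\lesssim\log n$, so $\kappa_1\le n^{o(1)}$ by (6.5). ∎

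We now bound the data-fit term from below, simultaneously for all parameters. Monotonicity in $\lambda$ takes the place of a covering argument.

**Lemma 6.5.** *Almost surely, for all large $n$, all $\theta\in\Theta$, and all $J\ge0$ and $i\ge1$ with $J+i\le n$,*

$$
\mathsf y^\top\Sigma_\theta^{-1}\mathsf y\ge\frac{i\,\kappa_{0,J+i}}{6\,s_{J+1}}\,\big(n(1+|\log\lambda|)\big)^{-C/i}.
$$

*Proof.* The function $\lambda^{-d}\kappa_{J+1}(\lambda)$ is continuous and decreases from $\infty$ to $0$. For $l\in\mathbb Z$, let $\lambda_{J,l}$ be the smallest $\lambda$ at which it equals $2^l$. Let $E_{J,l}$ be the span of eigenvectors of $\mathsf K_{\lambda_{J,l}}$ belonging to its $n-J$ smallest eigenvalues. Let $\mathsf y_{J,l}$ be the orthogonal projection of $\mathsf y$ onto $E_{J,l}$.

By interlacing, the covariance of $\mathsf y_{J,l}$ has $i$ eigenvalues that are at least $\kappa_{0,J+i}$. In the corresponding $i$ coordinates its density is at most $(2\pi\kappa_{0,J+i})^{-i/2}$, whatever its mean. Multiplying by the volume of a ball gives

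$$
\mathbb P\big(|\mathsf y_{J,l}|^2\le t\,i\,\kappa_{0,J+i}\big)\le(et)^{i/2}.
$$

Take $t=e^{-1}(n^4(1+|l|)^2)^{-2/i}$. The probabilities are then summable over $n,J,i,l$. So almost surely none of these events occurs for large $n$.

Given $\theta$, choose $l$ with $2^{l-1}<\lambda^{-d}\kappa_{J+1}(\lambda)\le2^l$. Then $\lambda\ge\lambda_{J,l}$. By monotonicity, every unit vector $\mathsf u\in E_{J,l}$ satisfies

$$
\mathsf u^\top\Sigma_\theta\mathsf u\le\sigma^2\lambda^d2^l+\tau^2\le2s_{J+1}.
$$

The inequality $\mathsf y^\top\Sigma_\theta^{-1}\mathsf y\ge(\mathsf u^\top\mathsf y)^2/\mathsf u^\top\Sigma_\theta\mathsf u$ now gives $\mathsf y^\top\Sigma_\theta^{-1}\mathsf y\ge|\mathsf y_{J,l}|^2/(2s_{J+1})$. It remains to bound $|l|$ by (6.5). ∎

### 6.3 Sample paths and discrete norms

We use standard properties of Besov spaces [19].

**Lemma 6.6.** *We may assume that $X_0=X|_D$, where $X$ has compact support and almost surely belongs to $B^\nu_{p,\infty}(\mathbb R^d)$ for all $2\le p<\infty$. Under (2.1) we may take $X=\zeta X_0$, where $X_0$ is stationary on $\mathbb R^d$ and $\zeta\in C_c^\infty$ equals one near $D$.*

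*Proof.* After multiplication by a cut-off function, the mean belongs to all these spaces, so we assume that it is zero. Let $E$ be a bounded linear extension operator from the RKHS of $K_0$ to $H^{\nu+d/2}(\mathbb R^d)$ whose values are supported in a fixed compact set. Put $X=\sum_l\xi_lEe_l$, where $(e_l)$ is an orthonormal basis and the $\xi_l$ are independent standard normals. Under (2.1), use the RKHS on $\mathbb R^d$ and let $E$ be multiplication by $\zeta$.

Let $\Delta_j$ be the Littlewood–Paley projections. For $u$ in the unit ball of the RKHS, Bernstein's inequality and the compact support give

$$
|\Delta_jEu(x)|\lesssim2^{-j\nu}(1+|x|)^{-d-1},\qquad\|\Delta_jEu\|_{L^p}\lesssim2^{-j\nu-jd/p}.
$$

The first bound controls the standard deviation of $\Delta_jX(x)$, so $\mathbb E\|\Delta_jX\|_{L^p}\lesssim2^{-j\nu}$. By the second bound and Gaussian concentration,

$$
\mathbb P\big(\|\Delta_jX\|_{L^p}>C2^{-j\nu}\big)\le\exp(-c\,2^{2jd/p}).
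$$

Apply the Borel–Cantelli lemma for each integer $p$. ∎

In particular, $X\in C^{\nu'}(\mathbb R^d)$ for every $\nu'<\nu$. Let $M_h$ denote the Fourier multiplier with symbol $h(r\omega)$. Fix a smooth radial $\psi$ with values in $[0,1]$ that equals one for $|\omega|\le\frac12$ and zero for $|\omega|\ge1$. Put $\Pi_t=M_{\psi(\cdot/t)}$, so that $\|X-\Pi_tX\|_{L^p}\lesssim(r/t)^\nu$.

Call $h$ *high-pass* if it is real, smooth, radial, zero near the origin, and constant outside a compact set. For such $h$, the functions

$$
Y_n^h=r^{-\nu}M_hX
$$

are bounded in $L^p(\mathbb R^d)$ for each $2\le p<\infty$, and $\sup|Y_n^h|\le n^{o(1)}$.

Call a sequence of functions $g_n$ on $D$, with values in a Hilbert space, *tame* if for each $\varepsilon>0$ it can be written as $g_n'+g_n''$, where

- $g'_n$ is defined on $\mathbb R^d$, has bandwidth $O(1/r)$, and satisfies $\sup_{\mathbb R^d}|g_n'|\le n^{O(1)}$ and $\sup_D|g_n'|\le n^{o(1)}$;
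- $\limsup_n(\|g_n''\|_n+\|g_n''\|_P)\le\varepsilon$.

Linear combinations of tame sequences are tame.

**Lemma 6.7.** *(a) If $g_n$ is tame, then $\|g_n\|_n=(1+o(1))\|g_n\|_P+o(1)$. (b) If $h$ is high-pass, then $Y_n^h$ is tame.*

*Proof.* (a) It suffices to treat $g=g_n'$. Fix $\eta$ and $\varepsilon\le1$. Call an $\eta$-cell *good* if it satisfies the last inequality in Definition 3.1(a) and lies at distance at least $\sqrt r$ from $\partial D$. The other cells have total mass $O(n^{-c})$ under both $P$ and $P_n$. They contribute $o(1)$ to both norms.

Because of its bandwidth, $g$ is reproduced by convolution with a fixed Schwartz function rescaled to width $r$. Differentiating this identity shows that, on a good cell $Q$ with centre $z_Q$ and for any $N$,

$$
\operatorname{osc}_Qg\lesssim\eta\int|g(z)|\,r^{-d}(1+|z-z_Q|/r)^{-N}dz .
$$

For large $N$, the integral outside $D$ is $o(1)$. The Cauchy–Schwarz inequality gives

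$$
\sum_{Q\text{ good}}|Q|(\operatorname{osc}_Qg)^2\lesssim\eta^2\|g\|_P^2+o(1),
$$

with a constant independent of $\eta$. Replacing $g$ by $g(z_Q)$ on each good cell yields $|\,\|g\|_n-\|g\|_P|\lesssim(\eta+\varepsilon)\|g\|_P+o(1)$. Let $\eta,\varepsilon\to0$.

(b) Every $1$-cell satisfies $P_n(Q)\lesssim|Q|$. If $g$ has bandwidth $R\ge1/r$, the same reproduction argument at width $1/R$ and Hölder's inequality give

$$
\|g\|_n^p\lesssim\sum_Q|Q|\sup_Q|g|^p\lesssim(rR)^d\|g\|_{L^p}^p .
$$

Take $p\ge\max\{2,2d/\nu\}$ and sum over the terms of $X-\Pi_tX=\sum_{j\ge0}(\Pi_{2^{j+1}t}-\Pi_{2^jt})X$. This gives $\|X-\Pi_tX\|_n\lesssim r^\nu t^{-\nu/2}$ for $t\ge1$. Now take $g_n''=h(\infty)r^{-\nu}(X-\Pi_tX)$ with $t$ large. The remainder is $Y_n^{h_1}$ for a compactly supported high-pass $h_1$. ∎

### 6.4 Bounds on prediction errors

Suppose that $\tau>0$ and put $\rho=\sigma^2/\tau^2$. Let $H$ be the RKHS of $\rho\Phi_\lambda$, and define

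$$
a(\omega)=n\rho\hat\Phi_\lambda(\omega)=Se^{-\lambda^2|\omega|^2/2},\qquad\text{so that}\qquad\frac1n\|u\|_H^2=\frac1{(2\pi)^d}\int\frac{|\hat u|^2}a .
$$

The prediction $\mu=\mu_n(\cdot\mid\theta)$ attains the minimum in

$$
F:=\frac1n\mathsf y^\top(\mathsf I+\rho\mathsf K_\lambda)^{-1}\mathsf y=\min_{u\in H}\Big\{\|X-u\|_n^2+\frac1n\|u\|_H^2\Big\}. \tag{6.6}
$$

We also write $G=\frac1n\log\det(\mathsf I+\rho\mathsf K_\lambda)$ and $v(x)=V_n(x\mid\theta)/\tau^2$. The function $v$ is the diagonal of the reproducing kernel of $H$ under the squared norm $\sum_iu(x_i)^2+\|u\|_H^2$. Hence

$$
v(x)=\sup\Big\{u(x)^2:\sum_iu(x_i)^2+\|u\|_H^2\le1\Big\},\qquad\sum_iv(x_i)=\mathrm{df}_n . \tag{6.7}
$$

Call a sequence of parameters *admissible* if

$$
\lambda\asymp r\sqrt{\log n}\qquad\text{and}\qquad n^{b-o(1)}\le\rho\le n^{O(1)} .
$$

In this subsection the parameters are admissible. The arguments are deterministic, so the parameters may depend on the data.

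We have $\rho\le S\le n^{o(1)}\rho$. By (6.4),

$$
\rho\kappa_J\le1/n\ \text{ for }J\ge Cn/\log n,\qquad\text{so}\qquad \mathrm{df}_n\lesssim n/\log n\ \text{ and }\ G\lesssim1 . \tag{6.8}
$$

For every $N$ there is $t$ such that $\int_{|\omega|\ge t/(2r)}a\le n^{-2N}$. By the Cauchy–Schwarz inequality,

$$
\sup|u-\Pi_tu|\le n^{-N}\|u\|_H\qquad\text{for all }u\in H. \tag{6.9}
$$

**Lemma 6.8.** *For all $\varepsilon,N>0$, large $n$, $u\in H$ and $x\in D$,*

$$
|u(x)|\le n^\varepsilon\max\{|u(x_i)|:|x_i-x|\le r\log n\}+n^{-N}\|u\|_H .
$$

*Consequently $\sup_Dv\le n^{o(1)}$.*

*Proof.* Let $C\ge2$ be the constant of Lemma 6.1 for $\gamma=\frac12$, and let $k=\lfloor\varepsilon\log n/\log C\rfloor$. Choose a cube $Q\ni x$ made of $\lceil Ck\rceil^d$ of the $\eta$-cells. Its diameter is $O(\eta rk)$, which is at most $r\log n$ if $\eta$ is small.

By (6.2), the Taylor polynomial $T$ of $u$ at $x$ of degree $k-1$ satisfies

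$$
\sup_Q|u-T|\le\sqrt\rho\,(C'\eta)^k\|u\|_H,
$$

where $C'$ does not depend on $\eta$. For small $\eta$ this is at most $n^{-N-\varepsilon}\|u\|_H$. By Definition 3.1(b) and Lemma 6.1, $|u(x)|=|T(x)|\le n^\varepsilon\max_{x_i\in Q}|T(x_i)|$. This proves the inequality. The bound on $v$ follows from (6.7). ∎

The next proof uses exponential weights in the manner of Combes and Thomas [25].

**Lemma 6.9.** *We have $\sup_D|X-\mu|\le n^{o(1)}r^\nu$. The sequence $r^{-\nu}(X-\mu)$ is tame.*

*Proof.* Fix $x\in D$; all bounds will be uniform in $x$. We have $\mu(x)=\sum_iw_iX(x_i)$ with $w=\rho(\mathsf I+\rho\mathsf K_\lambda)^{-1}\mathsf k(x)$. Put $x_0=x$ and $\mathsf c=(1,-w_1,\dots,-w_n)$. On $\mathbb R^{n+1}$, with coordinates indexed from zero, define

$$
\mathcal B(\mathsf c,\mathsf c')=\sum_{i,j=0}^n\mathsf c_i\mathsf c_j'\,\rho\Phi_\lambda(x_i-x_j)+\sum_{i=1}^n\mathsf c_i\mathsf c_i' .
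$$

The equations for $w$ say that $\mathcal B(\mathsf c,\mathsf c')=\mathsf c_0'v(x)$ for every $\mathsf c'$. For $\xi\in\mathbb R^d$, take $\mathsf c_i'=\mathsf c_ie^{2\xi\cdot(x_i-x)}$ and put $\tilde{\mathsf c}_i=\mathsf c_ie^{\xi\cdot(x_i-x)}$. Symmetrising the double sum gives

$$
v(x)=\sum_{i,j=0}^n\tilde{\mathsf c}_i\tilde{\mathsf c}_j\,\rho\Phi_\lambda(x_i-x_j)\cosh(\xi\cdot(x_i-x_j))+\sum_{i=1}^n\tilde{\mathsf c}_i^2 .
$$

The kernel in the double sum has Fourier transform $n^{-1}a(\omega)e^{\lambda^2|\xi|^2/2}\cos(\lambda^2\xi\cdot\omega)$. Choose $t$ with $\int_{|\omega|>t/r}a\le n^{-1}$, and let $|\xi|=r/(t\lambda^2)\asymp1/(r\log n)$. The transform is then non-negative for $|\omega|\le t/r$. So the double sum is at least $-n^{-2}(\sum_{i\ge0}|\tilde{\mathsf c}_i|)^2$, and hence

$$
\sum_{i\ge1}\tilde{\mathsf c}_i^2\le2v(x)+1\le n^{o(1)} .
$$

Letting $\xi$ point along each of the $2d$ coordinate directions gives $\sum_iw_i^2e^{c|x_i-x|/(r\log n)}\le n^{o(1)}$. By the Cauchy–Schwarz inequality and Definition 3.1(a), for each fixed $q\ge0$,

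$$
\sum_i|w_i|\,|x_i-x|^q\le n^{o(1)}r^q . \tag{6.10}
$$

Let $\Lambda g=g(x)-\sum_iw_ig(x_i)$. Since $\mathcal B(\mathsf c,\mathsf c)=v(x)$, we have $|\Lambda u|^2\le v(x)\|u\|_H^2$ for $u\in H$.

Fix a non-integer $\nu'<\nu$, a small $\varepsilon>0$ and a large $N$, and put $R=rn^\varepsilon$. Let $T$ be the Taylor polynomial of $X$ at $x$ of degree $\lfloor\nu'\rfloor$. Let $\chi$ be a real Schwartz function of bandwidth one with $\chi(z)=1+O(|z|^N)$; this only prescribes finitely many moments of $\hat\chi$. Define $u(z)=T(z)\chi((z-x)/R)$. On $D$,

$$
|X(z)-u(z)|\lesssim|z-x|^{\nu'}+(|z-x|/R)^N .
$$

So (6.10) gives $|\Lambda(X-u)|\le n^{o(1)}(r^{\nu'}+n^{-\varepsilon N})$.

The function $u$ has bandwidth $1/R\le1/\lambda$, and $a\ge S/2$ at these frequencies. Therefore $\|u\|_H^2\lesssim nR^d/S\le n^{\varepsilon d-b+o(1)}$. Altogether,

$$
|X(x)-\mu(x)|=|\Lambda X|\le n^{o(1)}\big(r^{\nu'}+n^{-\varepsilon N}+n^{(\varepsilon d-b)/2}\big).
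$$

Taking $\nu'$ close to $\nu$, $\varepsilon$ small and then $N$ large proves the first claim.

For the second, write

$$
X-\mu=(X-\Pi_tX)+\Pi_t(X-\mu)+(\Pi_t\mu-\mu).
$$

After division by $r^\nu$, the first term is tame by Lemma 6.7. Taking $u=0$ in (6.6) gives $\|\mu\|_H^2\lesssim n$. So, for large $t$, the third term is uniformly $o(r^\nu)$ by (6.9). The middle term has bandwidth $t/r$ and is polynomially bounded on $\mathbb R^d$. On $D$ it is at most $n^{o(1)}r^\nu$, because the other two terms and the sum are. ∎

### 6.5 Proofs for Section 3.1

We first show that only admissible parameters can have a high likelihood.

**Proposition 6.10.** *Almost surely, the following holds for each $C_0>0$. Uniformly over the $\theta\in\Theta$ that satisfy*

$$
\mathsf y^\top\Sigma_\theta^{-1}\mathsf y=n\qquad\text{and}\qquad(\det\Sigma_\theta)^{1/n}\le C_0r^{2\nu}, \tag{6.11}
$$

*we have $\tau^2\asymp r^{2\nu}$ and $\mathrm{df}_n\asymp n/\log n$, and the parameters are admissible.*

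*Proof.* Almost surely $X_0$ is not constant, and $P_n\to P$ weakly. So the centred data vector $\mathsf y_c$ satisfies $|\mathsf y_c|^2\gtrsim n$. By (6.11), $s_1\ge|\mathsf y|^2/n\gtrsim1$ and $\tau^2\le s_n\le C_0r^{2\nu}$. Thus $\sigma^2\kappa_1\gtrsim1$.

*Step 1: $|\log\lambda|\le n^2$.* If $\lambda<e^{-n^2}$, then $\frac12\mathsf I\preceq\mathsf K_\lambda\preceq2\mathsf I$ by Definition 3.1(c). This gives $s_n\gtrsim1$, a contradiction.

If $\lambda>e^{n^2}$, Lemmas 6.2 and 6.5 with $J=n-1$ and $i=1$ give $s_n\ge(n\log\lambda)^{-C}$. Since $\det\Sigma_\theta\le1$, we get $\sigma^2\le s_1\le(n\log\lambda)^{Cn}\le\lambda$. The entries of $\mathsf K_\lambda$ differ from one by at most $d/\lambda^2$. Hence

$$
\mathsf y_c^\top\Sigma_\theta\mathsf y_c\le(\tau^2+nd/\lambda)|\mathsf y_c|^2=o(|\mathsf y_c|^2).
$$

Then $n=\mathsf y^\top\Sigma_\theta^{-1}\mathsf y\ge|\mathsf y_c|^4/\mathsf y_c^\top\Sigma_\theta\mathsf y_c$ is again a contradiction.

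*Step 2: few eigenvalues are large.* Apply Lemmas 6.2 and 6.5 with $i=J$, with $i=\lfloor\varepsilon n/2\rfloor$, and with $i=1$. By Step 1,

$$
\begin{aligned}
s_{J+1}&\gtrsim J^{-b}&&\text{for }\sqrt n\le J\le c_*n/2,\\
s_j&\ge c_\varepsilon n^{-b}&&\text{for }j\le(1-\varepsilon)n,\\
s_n&\ge n^{-C}.
\end{aligned} \tag{6.12}
$$

So the negative parts of the numbers $\log(n^bs_j)$ sum to at most $C_\varepsilon n+C\varepsilon n\log n$ for every $\varepsilon>0$. By (6.11), $\sum_j\log(n^bs_j)\lesssim n\log\log n$. Their positive parts therefore sum to $o(n\log n)$. Consequently,

$$
\#\{j:s_j\ge n^{-b+\delta}\}=o(n)\qquad\text{for every }\delta>0. \tag{6.13}
$$

*Step 3: the nugget dominates most eigenvalues.* Let $J=\#\{j:\sigma^2\kappa_j>\tau^2\}$. Suppose that $J\ge J_0=\lceil\varepsilon n\rceil$ for some small fixed $\varepsilon>0$. Then $\sigma^2\kappa_{J_0}\ge s_{J_0}/2\gtrsim n^{-b}$ by (6.12). Lemma 6.4 gives

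$$
\sigma^2\kappa_{\lceil\varepsilon_0J_0\rceil}\gtrsim\min\{n^{1-b},n^{-b/2}\},
$$

which contradicts (6.13) for large $n$. Hence $J=o(n)$.

*Step 4: the size of the nugget.* Let $J'=\max\{J,\lceil\sqrt n\rceil\}$. By (6.12), $2\tau^2\ge s_{J'+1}\gtrsim(J')^{-b}$. Since $\tau^2\lesssim r^{2\nu}$, this forces $J'=J\gtrsim n/\log n$. In particular $\tau>0$.

Lemma 6.4 and $\rho\kappa_1\gtrsim r^{-2\nu}$ now give $\rho\kappa_{J_1}\ge n^c$ for $J_1=\lceil\varepsilon_0J\rceil$. Put $t=J\log n/n$. Then $G\ge ct$ and $\tau^2\gtrsim t^{-b}r^{2\nu}$. On the other hand,

$$
\tau^2e^G=(\det\Sigma_\theta)^{1/n}\le C_0r^{2\nu}.
$$

Therefore $t^{-b}e^{ct}\lesssim1$, that is, $t\asymp1$. We conclude that $J\asymp n/\log n$, $\tau^2\asymp r^{2\nu}$ and $G\lesssim1$.

*Step 5: admissibility.* Since $G\lesssim1$, we have $\log(\rho\kappa_{J_1})\lesssim\log n$. Combine this and $\rho\kappa_J>1$ with (6.4) and Lemma 6.4:

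$$
c_1\phi_J-C\log n\le\log\rho\le\tfrac12c_1\phi_J+C\log n .
$$

So $\phi_J\lesssim\log n$ and $\log\rho\lesssim\log n$. The first bound gives $\lambda\lesssim r\sqrt{\log n}$. Then $\kappa_1\le n^{o(1)}$ by (6.5), and hence $\rho\ge n^{b-o(1)}$.

Next, $\rho\kappa_{J+1}\le1$ and (6.4) give $\phi_{J+1}\gtrsim\log n$, so $\lambda\gtrsim r\sqrt{\log n}$. Finally, $\mathrm{df}_n\ge J/2$, and (6.8) gives the matching upper bound. ∎

*Proof of Theorem 3.3.* Along each ray $\{(c\sigma,\lambda,c\tau):c>0\}$, the function $\ell_n$ is minimised where $\mathsf y^\top\Sigma_\theta^{-1}\mathsf y=n$. There $\ell_n=1+\frac1n\log\det\Sigma_\theta$. If $\tau>0$, then at this point

$$
\tau^2=F\qquad\text{and}\qquad\ell_n=1+\log F+G . \tag{6.14}
$$

Consider $\lambda=r\sqrt{\log n}$ and $\rho=n^{b+1}$. Then $a(\omega)\ge n^{b+1/2}$ for $|\omega|\le1/r$. Taking $u=\Pi_1X$ in (6.6) and using Lemma 6.7 gives $F\lesssim r^{2\nu}$. Also $G\lesssim1$ by (6.8).

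The minimisation of $\ell_n$ can thus be restricted to the non-empty closed set (6.11) for a suitable $C_0$. By Proposition 6.10, this set lies in a compact subset of $(0,\infty)^3$. So a minimiser exists, and every minimiser is admissible and satisfies (a).

At a minimiser, the derivative of $\log F+G$ in $\log\rho$ vanishes. This derivative is $-\|\mu\|_H^2/(nF)+\mathrm{df}_n/n$. We obtain the classical identities [9]

$$
\|\mu\|_H^2=\hat\tau_n^2\,\mathrm{df}_n,\qquad\|X-\mu\|_n^2=\hat\tau_n^2(1-\mathrm{df}_n/n). \tag{6.15}
$$

Part (a) and Lemmas 6.7 and 6.9 now give $\|X-\mu\|_P^2\sim\hat\tau_n^2$ and the uniform bound in (b).

For (c), let $(u_l)$ be an orthonormal basis of $H$ under the norm used in (6.7). Put $U(x)=(u_l(x))_l\in\ell^2$, so that $|U(x)|^2=v(x)$. We have $|U|^2\le\rho$ on $\mathbb R^d$ and $|U|\le n^{o(1)}$ on $D$. By (6.9), $\sup|U-\Pi_tU|\le n^{-1}$ for large $t$.

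Hence $\sqrt{\log n}\,U$ is tame. Its squared empirical norm is $\mathrm{df}_n\log n/n\asymp1$. Lemma 6.7 gives $\int v\,dP\sim\mathrm{df}_n/n$, which is (c). Since $\mathrm{MSE}_n=\hat\tau_n^2(1+v)$, the rest of (b) follows. ∎

### 6.6 Proofs for Section 3.2

We now assume (2.1), and identify radial functions with functions on $(0,\infty)$.

**Lemma 6.11.** *Let $h$ be high-pass and $\varsigma_h^2=2\nu c_0\int_0^\infty h(t)^2t^{-2\nu-1}dt$. Almost surely, for every bounded measurable $g$ and every continuous $\varphi$ of at most quadratic growth,*

$$
\int_D\varphi(Y_n^h)\,g\,dx\to\mathbb E\varphi(\varsigma_hZ)\int_Dg\,dx .
$$

*Proof.* Let $\tilde Y_n=r^{-\nu}M_hX_0$, where $X_0$ is the stationary process on $\mathbb R^d$. On $D$, the difference $\tilde Y_n-Y_n^h$ is $r^{-\nu}$ times the convolution of $(1-\zeta)X_0$ with a Schwartz function of width $r$. It tends to zero uniformly, because $\int|X_0(z)|(1+|z|)^{-d-1}dz<\infty$ almost surely.

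The process $\tilde Y_n$ is stationary with spectral density $r^{-2\nu}h(r\omega)^2f_0(\omega)\lesssim r^d$. Its variance tends to $\varsigma_h^2$ by (2.1), and its covariance operator on $L^2(D)$ has norm $O(r^d)$.

For Lipschitz $\varphi$, the integral is a Lipschitz functional on $L^2(D)$. By Gaussian concentration, it deviates from its mean by more than $\varepsilon$ with probability at most $2\exp(-c\varepsilon^2r^{-d})$, which is summable. So the claim holds simultaneously for indicators $g$ of dyadic cubes and a countable dense family of compactly supported Lipschitz $\varphi$. It extends to all $g$ and $\varphi$ because $Y_n^h$ is bounded in $L^4$. ∎

For admissible parameters, define the cut-off frequency $\Omega=\lambda^{-1}\sqrt{2\log S}$, at which $a=1$. We say that the parameters have *type* $(\alpha,t)$ if $\log S/\log n\to\alpha$ and $r\Omega\to t$. Every admissible sequence has a subsequence of some type with $\alpha\ge b$ and $t>0$. For parameters of type $(\alpha,t)$,

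$$
a(\omega)=n^{\alpha(1-t'^2/t^2)+o(1)}\qquad\text{when }r|\omega|\to t'. \tag{6.16}
$$

The next lemma counts eigenvalues in the spirit of Landau [8].

**Lemma 6.12.** *For parameters of type $(\alpha,t)$,*

$$
r^d\,\mathrm{df}_n\to A_dt^d\qquad\text{and}\qquad G\to\frac{2\alpha}{d+2}A_dt^d .
$$

*Proof.* Let $\mathcal N(z)=\#\{j:\rho\kappa_j>n^z\}$. Fix $t'>0$ and put $z'=\alpha(1-t'^2/t^2)$.

*Upper bound.* For $L>1$, Poisson summation gives

$$
\sum_{l\in\mathbb Z^d}\rho\Phi_\lambda(x+Ll)=\frac1{nL^d}\sum_{\omega\in(2\pi/L)\mathbb Z^d}a(\omega)e^{\mathrm i\omega\cdot x}.
$$

For $x\in[-1,1]^d$, the terms with $l\ne0$ sum to less than any power of $1/n$. Thus $\rho\mathsf K_\lambda$ equals, up to a negligible error, the Gram matrix of the right-hand side.

The frequencies $|\omega|\le t'/r$ contribute a matrix of rank at most $(1+o(1))A_d(Lt'/r)^d$. At the others, $a(\omega)\lesssim n^{z'+o(1)}e^{-r^2|\omega|^2/2}$. By Poisson summation for $\Phi_r$ and (6.5), they contribute a matrix of norm at most $n^{z'+o(1)}$. Letting $L\downarrow1$ gives $\limsup r^d\mathcal N(z)\le A_dt'^d$ for $z>z'$.

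*Lower bound.* Fix a real Schwartz function $\chi$ of bandwidth one that has no zeros in $D$. Consider the functions $u=\chi T$, where $T$ is a real trigonometric polynomial with frequencies in $2\pi\mathbb Z^d\cap\{|\omega|\le t'/r\}$. They form a space of dimension $(1+o(1))A_d(t'/r)^d$.

By periodicity, $\|u\|_{L^2(\mathbb R^d)}\lesssim\|u\|_{L^2(D)}$. So (6.16) gives $\|u\|_H^2\le n^{1-z'+o(1)}\|u\|_{L^2(D)}^2$. Squaring and integrating the inequality of Lemma 6.8 gives, for any $N$,

$$
\|u\|_{L^2(D)}^2\le n^{o(1)}\|u\|_n^2+n^{-N}\|u\|_H^2 .
$$

Hence $\sum_iu(x_i)^2\ge n^{z'-o(1)}\|u\|_H^2$. By the min–max principle, $\liminf r^d\mathcal N(z)\ge A_dt'^d$ for $z<z'$.

*Conclusion.* We have shown that $r^d\mathcal N(z)\to A_dt^d(1-z/\alpha)^{d/2}$ for $z<\alpha$. By (6.5), $\mathcal N(z)=0$ eventually for $z>\alpha$. By (6.8), for every $z>0$,

$$
(1-n^{-z})\mathcal N(z)\le\mathrm{df}_n\le\mathcal N(-z)+o(r^{-d}),
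$$

and also $G=r^d\int_0^\infty\mathcal N(z)\,dz+o(1)$. Both limits follow. ∎

*Proof of Theorem 3.4.* For each pair of rationals $0<t_0<t_1$, fix a high-pass function with values in $[0,1]$ that is zero on $(0,t_0]$ and one on $[t_1,\infty)$. We work on the event where Lemma 6.11 holds for all these functions and their differences.

Consider parameters of type $(\alpha,t)$ and rationals $t_0<t_1<t<t_2<t_3$. Let $h$ and $h'$ be the functions associated with $(t_0,t_1)$ and $(t_2,t_3)$. Put $X_1=X-M_hX$, which has bandwidth $t_1/r$.

For $|\omega|\le1/\lambda$ we have $a\ge S/2$. For $1/\lambda<|\omega|\le t_1/r$ we have $a\ge n^c$ by (6.16), while $\int_{|\omega|>1/\lambda}|\hat X|^2\lesssim\lambda^{2\nu}$. Therefore

$$
\|X_1\|_H^2/n\lesssim1/S+o(r^{2\nu}). \tag{6.17}
$$

*Step 1: comparison parameters.* Parameters of type $(\alpha,t)$ exist for all $\alpha>b$ and $t>0$, and for them $1/S=o(r^{2\nu})$. Take $u=X_1$ in (6.6). By (6.17) and Lemmas 6.7 and 6.11, $\limsup r^{-2\nu}F\le\varsigma_h^2\le c_0t_0^{-2\nu}$. Letting $t_0\uparrow t$ and using Lemma 6.12, we get

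$$
\limsup\big(\log(r^{-2\nu}F)+G\big)\le\log c_0+\Psi(\alpha,t), \tag{6.18}
$$

where

$$
\Psi(\alpha,t)=-2\nu\log t+\frac{2\alpha A_dt^d}{d+2}.
$$

*Step 2: the fitted predictor is a low-pass filter.* Pass to a subsequence along which $\hat\theta_n$ has some type $(\alpha,t)$. By Theorem 3.3(b), $\|\mu\|_{L^2(D)}\gtrsim1$. By (6.15),

$$
1\lesssim\|\mu\|_{L^2(\mathbb R^d)}^2\le S\|\mu\|_H^2/n=S\cdot o(r^{2\nu}).
$$

So $1/S=o(r^{2\nu})$, and (6.17) gives $\|X_1\|_H^2/n=o(r^{2\nu})$.

Put $e_n=r^{-\nu}(X-\mu)$ and $u_n=r^{-\nu}(\mu-X_1)=Y_n^h-e_n$. Both sequences are tame and bounded in $L^2(P)$. The first-order condition for (6.6) gives

$$
\langle e_n,u_n\rangle_n=\frac{\langle\mu,\mu-X_1\rangle_H}{nr^{2\nu}}\ge-\frac{\|X_1\|_H^2}{4nr^{2\nu}}=-o(1).
$$

By Lemma 6.7 and polarisation, the empirical inner product may be replaced by that of $L^2(P)$. Therefore

$$
\|u_n\|_P^2\le\langle Y_n^{h-h'},u_n\rangle_P+\langle Y_n^{h'},u_n\rangle_P+o(1). \tag{6.19}
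$$

We claim that $\langle Y_n^{h'},u_n\rangle_P\to0$. The sequence $Y_n^{h'}$ is bounded in $L^4$ and $u_n$ is bounded in $L^2(D)$. By Hölder's inequality and approximation of the density of $P$ in $L^4(D)$, it suffices to show that $\int Y_n^{h'}u_ng\,dx\to0$ for smooth $g$ supported in the interior of $D$.

Fix $t'\in(t,t_2)$ and split $u_n$ at frequency $t'/r$. Only $\mu$ contributes to the high-frequency part. By (6.16), the squared $L^2$ norm of this part is at most $r^{-2\nu}n^{-c}\|\mu\|_H^2/n\to0$.

The spectrum of the low-frequency part is at distance at least $(t_2-t')/r$ from that of $Y_n^{h'}$. Both functions have polynomially bounded norms in $L^2(\mathbb R^d)$, and $\hat g$ decays faster than any power. So this part also contributes $o(1)$, which proves the claim.

Now (6.19) and Lemma 6.11 give

$$
\limsup\|e_n-Y_n^h\|_P^2\le\varsigma_{h-h'}^2\le c_0\big(t_0^{-2\nu}-t_3^{-2\nu}\big).
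$$

As $t_0,t_3\to t$, the right-hand side tends to zero and $\varsigma_h^2\to\varsigma^2:=c_0t^{-2\nu}$. By Lemma 6.11, for every bounded $g\ge0$,

$$
\int_D\varphi(e_n)\,g\,dx\to\mathbb E\varphi(\varsigma Z)\int_Dg\,dx \tag{6.20}
$$

whenever $\varphi$ is Lipschitz or $\varphi(x)=x^2$.

Taking $g$ to be the density of $P$ and using Theorem 3.3(b) gives $r^{-2\nu}\hat\tau_n^2\to\varsigma^2$. By Theorem 3.3(c), $\mathrm{MSE}_n/\hat\tau_n^2\to1$ in $L^1(D)$. Taking $g=1_B$ in (6.20) therefore proves calibration on $B$. It also shows that, under the uniform distribution on $B$, the standardised error converges in law to $Z$, which is (3.2). These two limits do not depend on the subsequence, so they hold along the full sequence.

*Step 3: the constants.* By (6.14), Step 2 and Lemma 6.12, along the subsequence the estimator satisfies

$$
\log(r^{-2\nu}F)+G\to\log c_0+\Psi(\alpha,t).
$$

Since the estimator minimises $\log F+G$, (6.18) shows that $\Psi(\alpha,t)$ is at most the infimum of $\Psi$ over $(b,\infty)\times(0,\infty)$. On $[b,\infty)\times(0,\infty)$, the function $\Psi$ has a unique minimiser, given by

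$$
\alpha=b,\qquad A_dt^d=\frac{d+2}2 .
$$

Every subsequential type therefore equals this one. Thus $\Omega\sim\Omega_n$ and $\log S\sim b\log n$ along the full sequence. The three limits in (3.1) follow from Lemma 6.12, from $\hat\tau_n^2\sim c_0\Omega^{-2\nu}$, and from $\hat\lambda_n^2=2\log S/\Omega^2$. ∎
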